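\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Rem}{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}

\numberwithin{equation}{section}

\title{A barrier proof of the convergence of the Yamabe flow on asymptotically flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Wang proved that the Yamabe flow of an asymptotically flat manifold $(M^n,g_0)$ converges in weighted H\"older norms to a scalar flat metric if $Y(M,[g_0])>0$, and diverges otherwise. We give a short proof based on the maximum principle. Convergence follows from one supersolution, with no curvature decay estimates. The argument covers every order of asymptotic flatness and gives a sharp rate.
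\end{abstract}

\section{Introduction}

This article concerns the long-time behavior of the Yamabe flow
\begin{align}\label{flow}
\frac{\partial g}{\partial t}=-R_{g}\,g,\qquad g(0)=g_0,
\end{align}
when $(M^n,g_0)$, $n\geq3$, is asymptotically flat (AF). Here $R_g$ is the scalar curvature of $g=g(t)$. The flow goes back to Hamilton \cite{Ham}. On closed manifolds, the convergence of its normalized version is the subject of work of Ye, Schwetlick--Struwe, and Brendle \cite{Ye,SS,Br1,Br2}.

On AF manifolds, Cheng--Zhu \cite{CZ} obtained short-time solutions, showed that they stay AF, and studied their ADM mass. Ma \cite{Ma19,Ma21} proved long-time existence results, and local convergence when $R_{g_0}\geq0$. The general picture is due to Chen--Wang \cite{CW}: the flow exists for all time, and it converges exactly when the Yamabe constant is positive. Carron--Chen--Wang \cite{CCW} later identified the blow-up profiles in the divergent case.

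The proof of convergence in \cite{CW}, the only one we know of, goes through the scalar curvature. Monotonicity of integral norms of $R$ and repeated Moser iteration give $\|R\|_{L^\infty}=O(t^{-1-\delta})$. Integration in time produces a limit, which is then identified. A further space-time estimate for $R$ and a bootstrap in weighted parabolic spaces give weighted convergence, with a separate curvature estimate in dimension three. The proof of divergence uses the Moser iteration as well. We show that all of these steps can be bypassed by estimating the conformal factor directly.

\subsection{Main results}

Throughout, $(M^n,g_0)$ is a connected $C^{k+\alpha}_{-\tau}$ AF manifold with $k\geq2$, $0<\alpha<1$ and $\tau>0$. As in \cite{CW}, the Yamabe flow means a fine solution $g(t)=u(t)^{\frac4{n-2}}g_0$ of \eqref{flow}. The definitions are in Section \ref{prelim}.

\begin{Thm}\label{lte}
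The Yamabe flow starting from $(M^n,g_0)$ exists for all $t\geq0$, and every $g(t)$ is $C^{k+\alpha}_{-\tau}$ AF.
\end{Thm}

Put $a=\frac{4(n-1)}{n-2}$ and $2^*=\frac{2n}{n-2}$. The Yamabe constant of $g_0$ and the Sobolev constant $C_g$ of an AF metric $g$ are defined by
\[
Y(M,[g_0])=\inf_v\frac{\int (a|\nabla v|^2+R_{g_0}v^2)\,dV_{g_0}}{\|v\|^2_{L^{2^*}(g_0)}},
\qquad
\frac1{C_g}=\inf_v\frac{\int|\nabla v|_g^2\,dV_g}{\|v\|^2_{L^{2^*}(g)}},
\]
where $v\not\equiv0$ ranges over compactly supported smooth (equivalently, Lipschitz) functions. It is standard that $C_g<\infty$.

\begin{Thm}\label{main}
Let $g(t)$ be the Yamabe flow starting from $(M^n,g_0)$.
\begin{enumerate}[(1)]
\item Suppose $Y(M,[g_0])>0$, and let $0<\sigma\leq\tau$, $\sigma<n-2$. There is a unique scalar flat metric $g_\infty=\phi^{\frac4{n-2}}g_0$ with $\phi\to1$ at infinity. It is $C^{k+\alpha}_{-\sigma}$ AF, and for $0\leq\tau'\leq\sigma$,
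\begin{align}\label{rate}
\|g(t)-g_\infty\|_{C^{k+\alpha}_{-\tau'}}\leq C(1+t)^{-\frac{\sigma-\tau'}2}.
\end{align}
\item Suppose $Y(M,[g_0])\leq0$. Then $\|u(t)\|_{L^\infty}$ and $C_{g(t)}$ both tend to $+\infty$ as $t\to\infty$. The metrics $g(t)$ are not uniformly equivalent to $g_0$, and they do not converge, even locally uniformly.
\end{enumerate}
\end{Thm}

These statements contain Theorems 1.1--1.4 of \cite{CW}. Taking $\tau'=0$ gives convergence in $C^{k+\alpha}_0$. Given $\tau'<\min\{\tau,n-2\}$, taking $\sigma>\tau'$ gives weighted convergence at a polynomial rate. For the latter, \cite{CW} assumes $k\geq3$ and either $\tau>1$, or $n=3$, $\tau>\frac12$ and $0\leq R_{g_0}\in L^1$; none of this is needed here. The condition $\sigma<n-2$ corresponds to the standing convention $\tau<n-2$ in the convergence proofs of \cite{CW}. Some such restriction is necessary, since $g_\infty$ can have nonzero mass however fast $g_0$ decays.

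We also recover the mass formula of \cite[Corollary 1.5]{CW}. There the constancy of the mass is obtained for $n\leq5$ or $\tau>n-3$, building on \cite{CZ}.

\begin{Cor}\label{mass}
If $\tau>\frac{n-2}2$ and $0\leq R_{g_0}\in L^1$, then the ADM mass $m(g(t))$ is constant in $t$, and
\[
m(g_0)-m(g_\infty)=\frac1{2(n-1)\omega_{n-1}}\lim_{t\to\infty}\int R_{g(t)}\,dV_{g(t)}.
\]
\end{Cor}

\subsection{The main technical estimate}

When $Y(M,[g_0])>0$, write $g(t)=w^{\frac4{n-2}}g_\infty$. The flow becomes $w_t=A\Delta_{g_\infty}w$ with $A=(n-1)w^{-\frac4{n-2}}$, so $A$ stays between positive constants. This much is in \cite[Lemma 3.5]{CW}. Our observation is that a positive lower bound for $A$ already forces $w-1$ to decay, by the following barrier. Here $r\geq1$ is the radial function of $M$.

\begin{Prop}\label{barrier}
Let $h$ be a $C^{2+\alpha}_{-\beta}$ AF metric for some $\beta>0$, and let $0<\sigma<n-2$ and $\lambda>0$. There is a function $b$ on $M\times[0,\infty)$ with
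\[
C^{-1}(r^2+t)^{-\sigma/2}\leq b\leq C(r^2+t)^{-\sigma/2}
\]
such that $b_t\geq A\Delta_hb$ for every function $A\geq\lambda$.
\end{Prop}

It follows that $|w-1|\leq C(r^2+t)^{-\sigma/2}$, and local Schauder estimates at scale $r$ turn this into \eqref{rate}. We neither use nor reprove the decay rate of $R$ from \cite{CW}. Barriers of the form $(|x|^2+t)^{-\sigma/2}$ are familiar on $\mb R^n$. To get one that also works on the compact part of $M$, we compose a superharmonic function with a concave function. That device is well known for semilinear heat equations; see for instance \cite{BCMR}.

For divergence we use the monotonicity of $t^{-\frac{n-2}4}u$ and its limit, both introduced in this setting in \cite{CCW}. We derive the monotonicity by the scaling argument of B\'enilan--Crandall \cite{BC}. According to whether the limit vanishes, one of two explicit test functions then shows that $C_{g(t)}\to\infty$.

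\subsection{Organization of the article}

Section \ref{prelim} states the results we quote, namely short-time existence and standard linear theory, and proves a maximum principle and a local estimate. Section \ref{bounds} bounds the conformal factor and proves Theorem \ref{lte}. Section \ref{conv} proves Proposition \ref{barrier}, Theorem \ref{main} and Corollary \ref{mass}. No result of \cite{CW} or \cite{CCW} is assumed.

\section{Preliminaries}\label{prelim}

Set $p=\frac{n-2}4$, so that $pa=n-1$ and $2^*=2+\frac1p$, and let $L_h=-a\Delta_h+R_h$. If $g(t)=w^{1/p}h$ for a fixed metric $h$, then $L_hw=R_{g(t)}w^{1+1/p}$, and the flow reads
\begin{align}\label{pde}
w_t=-pR_{g(t)}w=-p\,w^{-1/p}L_hw.
\end{align}
For $h=g_0$ we write $u$, $L$, $R_0$ in place of $w$, $L_h$, $R_h$. We also put $Y=Y(M,[g_0])$ and $E(v)=\int(a|\nabla v|^2+R_0v^2)\,dV_{g_0}$. Unlabelled norms, integrals and operators refer to $g_0$. The letter $\sigma$ denotes a number with $0<\sigma\leq\tau$ and $\sigma<n-2$, except in Proposition \ref{barrier}, where only $0<\sigma<n-2$ matters.

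\subsection{Analytic preliminaries}

Outside a compact set, $M$ is identified with the exterior of a ball in $\mb R^n$. Fix a smooth function $r\geq1$ and a smooth metric $\hat g$ which equal $|x|$ and the Euclidean metric near infinity. For $\beta\geq0$, the norm of $C^{j+\alpha}_{-\beta}$, computed with $\hat g$, is
\[
\sum_{i\leq j}\sup_M r^{\beta+i}|D^if|+\sup_{x\neq y}\min\{r(x),r(y)\}^{\beta+j+\alpha}\frac{|D^jf(x)-D^jf(y)|}{d(x,y)^\alpha}.
\]
A metric $h$ is \emph{$C^{k+\alpha}_{-\beta}$ AF}, where $\beta>0$, if $h-\hat g\in C^{k+\alpha}_{-\beta}$. In that case $R_h\in C^{k-2+\alpha}_{-\beta-2}$.

For each $x\in M$ choose a chart $\chi_x:B_2\subset\mb R^n\to M$ centered at $x$. When $r(x)$ is large take $\chi_x(y)=x+\frac14|x|y$, and for the remaining $x$ take translates of finitely many fixed charts. Then $r$ is comparable to $r(x)$ on $\chi_x(B_2)$. For $h$ as above, the metrics $r(x)^{-2}\chi_x^*h$ are uniformly positive and uniformly bounded in $C^{k+\alpha}(B_2)$. Moreover
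\begin{align}\label{equiv}
\|f\|_{C^{k+\alpha}_{-\beta}}\ \text{ is equivalent to }\ \sup_x r(x)^\beta|f|_x,\qquad |f|_x:=\|f\circ\chi_x\|_{C^{k+\alpha}(B_1)}.
\end{align}

Let $\eta_\rho$ be a cutoff function equal to $1$ for $r\leq\rho$ and to $0$ for $r\geq2\rho$, with $|\nabla\eta_\rho|\leq C/\rho$. If $f=O(r^{-s})$ with $s>\frac{n-2}2$, then
\begin{align}\label{cutoff}
\int|\nabla\eta_\rho|^2f^2=O(\rho^{n-2-2s})\to0\quad\text{as }\rho\to\infty.
\end{align}

We quote the following linear result from \cite[Theorem 9.2]{LP}. It is stated there for $k=2$; interior Schauder estimates in the charts $\chi_x$ give the other cases.

\begin{Thm}\label{iso}
Let $h$ be $C^{k+\alpha}_{-\beta}$ AF, let $V\in C^{k-2+\alpha}_{-\beta-2}$, and let $0<s<n-2$. If $-\Delta_h+V:C^{k+\alpha}_{-s}\to C^{k-2+\alpha}_{-s-2}$ is injective, then it is an isomorphism. In particular this holds for $V=0$.
\end{Thm}

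We also use the standard local estimates for $z_s=\mc Lz+F$ on a cylinder, where $\mc L$ is uniformly elliptic with bounded coefficients \cite{LSU,Lie}.
\begin{itemize}
\item (Krylov--Safonov.) On a smaller cylinder, some parabolic H\"older norm of $z$ is at most $C(\sup|z|+\sup|F|)$.
\item (Schauder.) If the coefficients are bounded in the parabolic space $C^{j+\gamma}$, $0<\gamma<1$, then on a smaller cylinder $\|z\|_{C^{j+2+\gamma}}\leq C(\sup|z|+\|F\|_{C^{j+\gamma}})$.
\end{itemize}
The smaller cylinder may reach the initial time if the corresponding H\"older norm of the initial data is added on the right. The constants are then uniform over time intervals of length at most $2$.

\subsection{Short-time existence and comparison}

\begin{Def}[{\cite[Definition 1.2]{CZ}}]
A classical solution $g(t)=u^{1/p}g_0$ of \eqref{flow} on $[0,T_0)$ is \emph{fine} if $u$, $1/u$, $|\nabla u|$ and $|\mathrm{Rm}_{g(t)}|$ are bounded on $M\times[0,T]$ for each $T<T_0$, and either $T_0=\infty$ or $\sup_M|\mathrm{Rm}_{g(t)}|\to\infty$ as $t\to T_0$.
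\end{Def}

\begin{Thm}[{\cite[Corollary 2.5]{CZ}}]
Every $C^{2+\alpha}_{-\tau}$ AF metric with $\tau>0$ is the initial value of a fine solution, defined on some $[0,T_0)$ with $T_0>0$.
\end{Thm}

By \eqref{pde}, $u_t$ is also bounded on $M\times[0,T]$ for $T<T_0$. In the next two statements $\Omega$ is either $M$ or $\{r>r_0\}$. The parabolic boundary is $(\overline\Omega\times\{0\})\cup(\partial\Omega\times[0,T])$.

\begin{Lem}\label{mp}
Let $h$ be AF, and let $A\geq0$ and $c$ be bounded functions. Let $z$ be bounded and continuous on $\overline\Omega\times[0,T]$, and satisfy $z_t\leq A\Delta_hz+cz$ classically on $\Omega\times(0,T]$. If $z\leq0$ on the parabolic boundary, then $z\leq0$.
\end{Lem}

\begin{proof}
Since $|\Delta_hr|\leq Cr$, for large $K$ and any $\epsilon>0$ the function $\tilde z=z-\epsilon e^{Kt}r$ satisfies $\tilde z_t<A\Delta_h\tilde z+c\tilde z$. It is negative on the parabolic boundary and for large $r$. At a first zero we would have $\tilde z_t\geq0\geq\Delta_h\tilde z$, which is impossible. So $\tilde z<0$, and we let $\epsilon\to0$.
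\end{proof}

\begin{Cor}\label{comp}
Let $u$ and $\tilde u$ solve \eqref{pde} with $h=g_0$ on $M\times[0,T]$. Suppose they lie between positive constants and have bounded time derivatives.
\begin{enumerate}[(i)]
\item If $u\leq\tilde u$ at $t=0$, then $u\leq\tilde u$. In particular, fine solutions are unique.
\item Let $\Phi$ be a bounded, time-independent $C^2$ function with $L\Phi\geq0$ on $\Omega$. If $u\leq\Phi$ on the parabolic boundary, then $u\leq\Phi$ on $\Omega\times[0,T]$. The same holds with all three inequalities reversed.
\end{enumerate}
\end{Cor}

\begin{proof}
Lemma \ref{mp} applies to the linear operator $\mc P=\partial_t+pu^{-1/p}L$, and $\mc Pu=0$. This gives (ii). For (i), the difference $z=u-\tilde u$ satisfies $\mc Pz=\big((\tilde u/u)^{1/p}-1\big)\tilde u_t=cz$ with $c$ bounded.
\end{proof}

\subsection{Local estimates}

The next lemma upgrades pointwise bounds to bounds on derivatives. We use it with $\theta=0$ for existence and with $\theta=1$ for convergence.

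\begin{Lem}\label{local}
Let $h$ be $C^{k+\alpha}_{-\beta}$ AF. Let $\theta\in\{0,1\}$, with $R_h\equiv0$ if $\theta=1$, and put $\mu=(r^2+\theta t)^{-\beta/2}$. Suppose $w$ solves \eqref{pde} on $M\times[0,T)$, where $T\leq\infty$, and
\[
w(0)-1\in C^{k+\alpha}_{-\beta},\qquad \Lambda^{-1}\leq w\leq\Lambda,\qquad |w-1|\leq\Lambda\mu.
\]
Then $|w(t)-1|_x\leq C\mu(x,t)$, with $C$ independent of $x$ and $t$.
\end{Lem}

\begin{proof}
Fix $(x,t)$ and put $\rho=r(x)$ and $s_1=t/\rho^2$. Let $s_0=0$ if $s_1\leq2$, and $s_0=s_1-1$ otherwise. On $Q=B_2\times[s_0,s_1]$, the function $W(y,s)=w(\chi_x(y),\rho^2s)$ solves
\begin{align}\label{scaled}
(W-1)_s=(n-1)W^{-1/p}\Delta_{\tilde h}(W-1)-pW^{1-1/p}R_{\tilde h},\qquad\tilde h=\rho^{-2}\chi_x^*h.
\end{align}
On the corresponding part of $M\times[0,T)$, the function $\mu$ is comparable to $\mu(x,t)$. If $\theta=0$ or $s_0=0$, so is $\rho^{-\beta}$. Hence the quantities
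\[
\sup_Q|W-1|,\qquad\|R_{\tilde h}\|_{C^{k-2+\alpha}(B_2)},\qquad\text{and, if $s_0=0$,}\quad\|W(0)-1\|_{C^{k+\alpha}(B_2)}
\]
are all at most $C\mu(x,t)\leq C$.

Equation \eqref{scaled} is uniformly parabolic. The Krylov--Safonov estimate and then repeated Schauder estimates bound $W$ in parabolic $C^{k+\alpha}$ on a smaller cylinder. We use the estimates up to the initial time if $s_0=0$, and the interior ones otherwise. Now regard \eqref{scaled} as a linear equation for $W-1$ with controlled coefficients. One more Schauder estimate bounds $\|W(s_1)-1\|_{C^{k+\alpha}(B_1)}$ by a constant times the sum of the quantities above.
\end{proof}

\section{Conformal factor bounds and long-time existence}\label{bounds}

\subsection{The scalar flat metric}

The following is the theorem of Cantor--Brill and Maxwell \cite{CB,Max}. We include the usual proof, since we need it in H\"older spaces.

\begin{Prop}\label{phi}
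If $Y>0$, there is a unique solution of $L\phi=0$ with $\phi\to1$ at infinity. It is positive, and $\phi-1\in C^{k+\alpha}_{-\sigma}$.
\end{Prop}

\begin{proof}
Suppose $Lv=0$ with $v\in C^{k+\alpha}_{-s}$, $0<s<n-2$. Then $a\Delta v=R_0v\in C^{k-2+\alpha}_{-s-\tau-2}$. Harmonic functions tending to zero vanish, so Theorem \ref{iso} gives $v\in C^{k+\alpha}_{-s'}$ whenever $s'\leq s+\tau$ and $s'<n-2$. After finitely many steps we may assume $s>\frac{n-2}2$. Integrating by parts and using \eqref{cutoff},
\[
Y\|\eta_\rho v\|_{L^{2^*}}^2\leq E(\eta_\rho v)=a\int|\nabla\eta_\rho|^2v^2\to0,
\]
so $v=0$. By Theorem \ref{iso} we can therefore solve $L(\phi-1)=-R_0$ with $\phi-1\in C^{k+\alpha}_{-\sigma}$.

The negative part $\phi_-$ has compact support and $E(\phi_-)=0$. So $\phi\geq0$, and $\phi>0$ by the strong maximum principle. If $\tilde\phi$ is another solution tending to $1$, then $\tilde\phi/\phi$ is harmonic for $\phi^{1/p}g_0$ and tends to $1$. Hence $\tilde\phi=\phi$.
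\end{proof}

\subsection{Bounds for arbitrary Yamabe constant}

\begin{Lem}\label{ubounds}
Along a fine solution, $t^{-p}u$ is nonincreasing in $t$, and $R_{g(t)}\geq-1/t$. There are constants $c,C>0$ such that $c\leq u\leq C(1+t)^p$ on $M\times[0,T_0)$.
\end{Lem}

\begin{proof}
For $\lambda\geq1$, the function $\lambda^pu(x,t/\lambda)$ solves \eqref{pde} with initial value $\lambda^p\geq1$. By Corollary \ref{comp}(i), $u(x,t)\leq\lambda^pu(x,t/\lambda)$, which is the monotonicity. It gives $u_t\leq pu/t$, that is, $R_{g(t)}\geq-1/t$. It also gives the upper bound, since $u$ is bounded on some interval $[0,t_0]$ and $u(t)\leq(t/t_0)^pu(t_0)$ afterwards.

For the lower bound, solve $a\Delta f=R_0$ with $f\in C^{k+\alpha}_{-\sigma}$ by Theorem \ref{iso}. Then $Le^f=-ae^f|\nabla f|^2\leq0$, and Corollary \ref{comp}(ii) gives $u\geq e^{f-\sup f}\geq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lte}]
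Let $T\leq T_0$ be finite. By Lemma \ref{ubounds}, $u$ lies between positive constants on $M\times[0,T)$. With $\mc P=\partial_t+pu^{-1/p}L$ we have $\mc P(u-1)=-pu^{-1/p}R_0$. Both $R_0$ and $Lr^{-\tau}$ are $O(r^{-\tau})$, so $\mc P(e^{Kt}r^{-\tau})\geq|\mc P(u-1)|$ for large $K$. Lemma \ref{mp} gives $|u-1|\leq e^{KT}r^{-\tau}$ on $M\times[0,T)$.

By Lemma \ref{local} with $h=g_0$, $\beta=\tau$ and $\theta=0$, the functions $u(t)-1$ are bounded in $C^{k+\alpha}_{-\tau}$ for $t<T$. Thus $g(t)$ is $C^{k+\alpha}_{-\tau}$ AF, with curvature bounded on $[0,T)$. In particular $T_0$ cannot be finite.
\end{proof}

\section{Convergence and divergence of the flow}\label{conv}

\subsection{The barrier}

\begin{proof}[Proof of Proposition \ref{barrier}]
By Theorem \ref{iso} there is $\psi\in C^{2+\alpha}_{-\sigma}$ with $-\Delta_h\psi=r^{-\sigma-2}$. Since $|\Delta_hr^{-\sigma}|\leq Cr^{-\sigma-2}$, the function $C\psi-r^{-\sigma}$ is superharmonic. It tends to zero, so it is nonnegative. Thus $\psi$ is comparable to $r^{-\sigma}$, and with $q=2/\sigma$ there is $c>0$ such that
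\[
\Delta_h\psi\leq-c\,\psi^{1+q}.
\]
Let $\epsilon=cq\lambda$ and define
\[
b=F(\psi,t),\qquad F(y,t)=(y^{-q}+\epsilon t)^{-1/q}.
\]
As $\psi^{-q}$ is comparable to $r^2$, the function $b$ has the required size. The derivative
\[
F_y=(F/y)^{1+q}=(1+\epsilon ty^q)^{-1-1/q}
\]
is positive and nonincreasing in $y$. Therefore
\[
\Delta_hb=F_y\Delta_h\psi+F_{yy}|\nabla\psi|_h^2\leq(b/\psi)^{1+q}\Delta_h\psi\leq-c\,b^{1+q}.
\]
If $A\geq\lambda$, then $A\Delta_hb\leq-c\lambda\,b^{1+q}=b_t$.
\end{proof}

\subsection{Weighted convergence}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Take $\phi$ from Proposition \ref{phi}. The metric $h=g_\infty=\phi^{1/p}g_0$ is scalar flat and $C^{k+\alpha}_{-\sigma}$ AF. We have $g(t)=w^{1/p}h$ with $w=u/\phi$, and \eqref{pde} becomes
\begin{align}\label{heat}
w_t=A\Delta_hw,\qquad A=(n-1)w^{-1/p},\qquad w(0)-1=\phi^{-1}-1\in C^{k+\alpha}_{-\sigma}.
\end{align}
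By Lemma \ref{mp}, $\inf\phi^{-1}\leq w\leq\sup\phi^{-1}$ for all time. So $A\geq\lambda$ for some $\lambda>0$. Let $b$ be the corresponding barrier from Proposition \ref{barrier}. At $t=0$ we have $|w-1|\leq C_0b$ for some $C_0$. Applying Lemma \ref{mp} to $\pm(w-1)-C_0b$, we obtain
\begin{align}\label{pointwise}
|w-1|\leq C_0b\leq C(r^2+t)^{-\sigma/2}\quad\text{on }M\times[0,\infty).
\end{align}
Lemma \ref{local} with $\beta=\sigma$ and $\theta=1$ now gives, for $0\leq\tau'\leq\sigma$,
\[
r(x)^{\tau'}|w(t)-1|_x\leq Cr(x)^{\tau'}\big(r(x)^2+t\big)^{-\sigma/2}\leq C(1+t)^{-\frac{\sigma-\tau'}2}.
\]
Since $w$ lies between positive constants and $|w(t)|_x\leq C$, the same bound holds for $w^{1/p}-1$. As $g(t)-g_\infty=(w^{1/p}-1)g_\infty$, the estimate \eqref{rate} follows from \eqref{equiv}.
\end{proof}

\begin{Rem}
The rate is sharp. On $\mb R^n$, let $g_0$ be $(1+r^{-\sigma})^{1/p}$ times the Euclidean metric, which is then $g_\infty$. For $K\geq\sup A\Delta_h(r^2)$, the function $(r^2+Kt)^{-\sigma/2}$ is a subsolution of \eqref{heat}. So $w-1\geq(r^2+Kt)^{-\sigma/2}$, and evaluating at $r=\sqrt t$ gives the reverse of \eqref{rate} for large $t$, up to a constant.
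\end{Rem}

\subsection{Divergence}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Lemma \ref{ubounds}, $t^{-p}u(t)$ decreases to a bounded function $\bar u\geq0$. We first show that $\bar u$ decays. Fix $\frac{n-2}2<s<n-2$ and $0<s'<\min\{\tau,n-2\}$. For $0<\beta<n-2$ we have, as $r\to\infty$,
\[
Lr^{-\beta}=\big(a\beta(n-2-\beta)+o(1)\big)r^{-\beta-2},\qquad L1=O(r^{-\tau-2}).
\]
So there is $r_0$ such that $Lr^{-s}\geq0$ and $L(1+r^{-s'})\geq0$ for $r\geq r_0$. Let $U(T)$ be the maximum of $u$ on $\{r\leq r_0\}\times[0,T]$. Corollary \ref{comp}(ii) on $\{r>r_0\}$, with $\Phi=1+r^{-s'}+U(T)(r_0/r)^s$, gives
\begin{align}\label{exterior}
u(\cdot,T)\leq2+U(T)(r_0/r)^s.
\end{align}
This is trivially true for $r\leq r_0$ as well. Since $U(T)\leq C(1+T)^p$, we conclude that $\bar u\leq Cr^{-s}$.

Next we show that $C_{g(t)}\to\infty$. For $g=u^{1/p}g_0$ and compactly supported $v$, we have the conformal identities
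\begin{gather*}
\|v\|_{L^{2^*}(g)}=\|uv\|_{L^{2^*}},\\
a\int|\nabla v|_g^2\,dV_g=a\int u^2|\nabla v|^2=E(uv)-\int R_g\,u^{1/p}(uv)^2.
\end{gather*}

\emph{Case 1: $\bar u=0$ almost everywhere.} Fix $\zeta\in C_c^\infty(M)$ with $\|\zeta\|_{L^{2^*}}=1$, and take $v=\zeta/u(t)$. Using $R_{g(t)}\geq-1/t$ and dominated convergence,
\[
\frac a{C_{g(t)}}\leq E(\zeta)+\int\big(t^{-p}u(t)\big)^{1/p}\zeta^2\longrightarrow E(\zeta).
\]
Taking the infimum over $\zeta$ gives $\limsup_{t\to\infty}a/C_{g(t)}\leq Y\leq0$.

\emph{Case 2: $\bar u>0$ on a set of positive measure.} Take $v=\eta_\rho$ with $\rho$ large. Dividing numerator and denominator by $t^{2p}$ and letting $t\to\infty$,
\[
\frac1{C_{g(t)}}\leq\frac{\int u(t)^2|\nabla\eta_\rho|^2}{\|\eta_\rho u(t)\|^2_{L^{2^*}}}\longrightarrow\frac{\int\bar u^2|\nabla\eta_\rho|^2}{\|\eta_\rho\bar u\|^2_{L^{2^*}}}.
\]
As $\rho\to\infty$, the last numerator tends to zero by \eqref{cutoff}, while the denominator stays bounded away from zero.

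In both cases $C_{g(t)}\to\infty$. The conformal identities also give
\[
C_{g(t)}\leq\Big(\frac{\sup u(t)}{\inf u(t)}\Big)^2C_{g_0},
\]
and $u\geq c$ by Lemma \ref{ubounds}. Hence $\|u(t)\|_{L^\infty}\to\infty$. Finally, \eqref{exterior} forces $U(T)\to\infty$, so the flow is unbounded on the compact set $\{r\leq r_0\}$.
\end{proof}

\subsection{The mass}

We normalize the ADM mass by
\[
m(g)=\kappa\lim_{\rho\to\infty}\int_{|x|=\rho}(\partial_jg_{ij}-\partial_ig_{jj})\,\nu^i\,dS,\qquad\kappa=\frac1{2(n-1)\omega_{n-1}},
\]
where $\omega_{n-1}$ is the area of the unit sphere. The limit exists when $g$ has order greater than $\frac{n-2}2$ and $R_g\in L^1$ \cite{Bar}.

\begin{proof}[Proof of Corollary \ref{mass}]
Since $R_0\geq0$, we have $Y\geq a/C_{g_0}>0$. Fix $\sigma>\frac{n-2}2$, and let $h$, $w$, $A$ be as in \eqref{heat}. Corollary \ref{comp}(ii) gives $u\leq1$, and then (i) gives $u(t+\delta)\leq u(t)$ for $\delta>0$. So $R_{g(t)}\geq0$, and
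\[
P:=-a\Delta_hw=R_{g(t)}w^{1+1/p}\geq0.
\]
For $\rho\geq1$ put $\xi=e^{-r/\rho}$, so that $|\Delta_h\xi|\leq C\xi/\rho$. Let
\[
I(t)=\int P\xi\,dV_h=-a\int(w-1)\Delta_h\xi\,dV_h.
\]
By \eqref{heat}, $I'=\int AP\Delta_h\xi\,dV_h$, so $|I'|\leq CI/\rho$. Thus $e^{-Ct/\rho}I(0)\leq I(t)\leq e^{Ct/\rho}I(0)$. Letting $\rho\to\infty$ shows that $\int P\,dV_h$ is finite and independent of $t$.

For $g=w^{1/p}h$ we have
\[
\partial_jg_{ij}-\partial_ig_{jj}=\partial_jh_{ij}-\partial_ih_{jj}-a\,\partial_iw+O(r^{-2\sigma-1}).
\]
The divergence theorem gives $m(g(t))-m(g_\infty)=\kappa\int P\,dV_h$, so the mass is constant. Finally $\int R_{g(t)}\,dV_{g(t)}=\int Pw\,dV_h$, which tends to $\int P\,dV_h$ because $w\to1$ uniformly by \eqref{pointwise}.
\end{proof}

\end{document}
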